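\documentclass[10pt,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem*{conjecture}{Distance Conjecture}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\arctanh}{arctanh}

\begin{document}

\title{Sharp Distance Bounds in De-Sitter Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The distance conjecture limits how far scalar fields can move within one effective field theory. In the DS/dS correspondence, such a limit has been obtained for a weighted length and one free scalar in four dimensions. We find the optimal bound on the invariant moduli distance, for any number of scalars, any potential and any dimension $D\geq3$. From the central slice to a smooth horizon with non-negative vacuum energy, the distance is at most $\frac{\pi}{4}\sqrt{D-2}$ in reduced Planck units. Longer excursions push the Hubble scale of the dual theory exponentially below the bulk curvature scale, at the rate $1/\sqrt{D-2}$. Exact solutions saturate the bound. We also prove a sharp inequality along light rays in arbitrary spacetimes. It strengthens the field excursion bound of Herderschee and Wall, and in four dimensions it relates the distance to the de-Sitter entropy.
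\end{abstract}

\maketitle

{\bf Introduction:}
The swampland program asks which effective field theories can be completed into quantum gravity \cite{Vafa}. One of its best tested criteria concerns the range of scalar fields \cite{OV,OPSV}.
\begin{conjecture}
At large distance in moduli space, the mass scale of an infinite tower of states falls exponentially with the distance.
\end{conjecture}
Distance is measured with the positive definite metric $g_{ij}$ in
\begin{equation}
\mathcal{L}=\frac{R}{16\pi G}-\frac12 g_{ij}(\phi)\,\partial_a\phi^i\partial^a\phi^j-V(\phi)+\mathcal{L}_{\rm other}.
\label{eq:action}
\end{equation}
Here $V$ includes the cosmological constant, and any other matter is assumed to obey the null energy condition. The natural unit of distance in $D\geq3$ dimensions will be
\begin{equation}
M=\sqrt{\frac{D-2}{8\pi G}}.
\end{equation}
The sharpened form of the conjecture \cite{Sharp} says that at distance $s$ the lightest tower falls at least as fast as $e^{-s/M}$.

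Gravitational backreaction is known to restrict field excursions around localized sources and black holes \cite{Nicolis,KP,HL}. The most general result of this type that we know is the field excursion bound of Herderschee and Wall \cite{HW} (see also \cite{Rudelius}). If a null congruence has expansions $\theta_1$ and $\theta_2$ of the same sign at two points of a ray, the moduli distance between these points obeys
\begin{equation}
s\leq\frac M2\left|\ln\frac{\theta_2}{\theta_1}\right| .
\label{eq:HW}
\end{equation}

For de-Sitter space, Geng \cite{Geng} used an entropy criterion in the DS/dS correspondence \cite{AKST} to bound a weighted length by $0.446/\sqrt G$. That calculation treats a free massless scalar in $D=4$, and the extension to general matter was argued heuristically. In this letter we determine the largest possible invariant distance for all theories \eqref{eq:action}. We also strengthen \eqref{eq:HW}, and we show both where the proposed extension holds and that it can fail.

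{\bf DS/dS and Entanglement:}
Consider solutions
\begin{equation}
ds^2=dr^2+a(r)^2ds^2_{dS_d},\qquad \phi^i=\phi^i(r),
\label{eq:metric}
\end{equation}
where $dS_d$ has unit radius and $d=D-1$. The warp factor is smooth and positive for $r_-<r<r_+$, vanishes at $r_\pm$, and peaks on the UV slice $r=0$. An end is a smooth horizon if the metric and fields are regular there. Singular ends are allowed unless we say otherwise. The conjectured dual consists of two cut-off CFTs, one for each side, coupled by gravity on a $dS_d$ with Hubble scale
\begin{equation}
H=1/a(0).
\end{equation}

The Ryu-Takayanagi prescription \cite{RT} gives the entanglement entropy $S_{L/R}$ between the two CFTs inside one static patch \cite{DST,GGK}. Its ratio to the Gibbons-Hawking entropy,
\begin{equation}
R_S=S_{L/R}/S_{GH},
\end{equation}
is $1/2$ in empty de-Sitter space, and matter obeying the null energy condition can only raise it \cite{GGK}. The criterion used in \cite{Geng} is $R_S\leq1$.

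The length bounded there is
\begin{equation}
\delta s=\int_0^{r_+}\!dr\,(Ha)^{3/2}\sqrt{\alpha\,|\phi'|^2+\frac{\beta}{8\pi G}\frac{a'^2}{a^2}},
\label{eq:weighted}
\end{equation}
with $|\phi'|^2=g_{ij}\phi'^i\phi'^j$. The definition in \cite{Geng} has $(\alpha,\beta)=(\frac12,6)$. The integral evaluated there has $(\alpha,\beta)=(1,3)$, with the weight normalized as in \eqref{eq:weighted}. Our statements about $\delta s$ hold for both choices.

The weight hides motion near the ends. For the free scalar, $\phi'\propto a^{-3}$ and $a'\sim a^{-2}$ at small $a$. The ends are therefore singular and the field travels infinitely far, although $\delta s$ is finite. Our main interest is the unweighted length
\begin{equation}
s(r)=\left|\int_0^r|\phi'|\,d\tilde r\right|,
\end{equation}
which also bounds the geodesic distance in the conjecture.

{\bf Bound on Moduli Distance:}
The sectional curvature of the bulk in planes tangent to a slice is
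\begin{equation}
K(r)=\frac{1-a'^2}{a^2}.
\end{equation}
It equals $H^2$ on the UV slice and cannot increase away from it. At a smooth horizon of the scalar theory it measures the vacuum energy, $K=2V/[(D-1)M^2]$. The results below are proved in the appendix.

\begin{theorem}
Every solution \eqref{eq:metric} obeys, at every $r$,
\begin{equation}
s(r)\leq\frac M2\,T\!\left(\frac{K(r)}{H^2}\right).
\label{eq:main}
\end{equation}
Here $T$ is the decreasing function on $(-\infty,1]$ defined by $T(1)=0$ and
\begin{equation}
T\!\left(2Ee^{-E\tau_E}\right)=\tau_E\equiv\frac{\arccos E}{\sqrt{1-E^2}},\quad E>-1,
\label{eq:T}
\end{equation}
with $\tau_E$ continued analytically through $E=1$. For each value of $K/H^2<1$, equality is attained at a horizon of a single-field solution with two smooth horizons. In $D=4$ this solution can be chosen to have $R_S<1$.
\end{theorem}

The bound is thus optimal in every dimension, and in $D=4$ it stays optimal when the entropy criterion is imposed. It has two regimes. Since $T(0)=\pi/2$,
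\begin{equation}
K(r)\geq0\quad\Longrightarrow\quad s(r)\leq\frac{\pi}{4}M .
\label{eq:pi4}
\end{equation}
In $D=4$ this reads
\begin{equation}
s\leq\frac{\sqrt\pi}{8\sqrt G}\approx\frac{0.222}{\sqrt G}.
\end{equation}
No parameter of the potential or of the moduli space enters. For $K<0$,
\begin{equation}
s(r)\leq\frac\pi4M+\frac M2\ln\left(1+\frac{|K(r)|}{2H^2}\right).
\label{eq:log}
\end{equation}
Suppose the effective theory is trusted only where $|K|\leq\Lambda^2$. An excursion $s>\pi M/4$ within that region then requires
\begin{equation}
H^2\leq\frac{\Lambda^2}{2\left(e^{2s/M-\pi/2}-1\right)} .
\label{eq:exp}
\end{equation}
So $H/\Lambda$ falls at least as fast as $e^{-s/M}$, the rate in the sharpened distance conjecture. This rate is optimal, because $T(v)-\ln(|v|/2)\to0$ as $v\to-\infty$. None of these bounds assumes regular ends, so they include the free scalar of \cite{Geng}.

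The theorem has a simple geometric origin. In the variables $u=H^2a^2$ and $v=K/H^2$, the quantity $2s/M$ is bounded by proper time in the metric $-du\,dv/(1-uv)$. This is the two-dimensional black hole of \cite{Witten}. The null energy condition makes each solution a causal curve, and the UV slice lies on the singularity $uv=1$. The region $K>0$ is the black hole interior, where no observer survives for longer than $\pi/2$.

Our second result needs no symmetry.

\begin{theorem}
In any solution of \eqref{eq:action}, take a segment of a ray in a twist-free null geodesic congruence, with no caustic on the segment. Let $\ell$ be its affine length, $\theta_1$ and $\theta_2$ the initial and final expansions, and $s$ the length of its image in moduli space. Then
\begin{equation}
\cosh^2\frac sM\leq\left(1+\frac{\ell\,\theta_1}{D-2}\right)\left(1-\frac{\ell\,\theta_2}{D-2}\right).
\label{eq:ray}
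\end{equation}
A plane wave attains equality whenever both factors are positive and their product exceeds one.
\end{theorem}

If $\theta_1\theta_2>0$, the maximum of the right side over $\ell$ is $(\theta_1+\theta_2)^2/(4\theta_1\theta_2)$, which reproduces \eqref{eq:HW}. Hence \eqref{eq:ray} is strictly stronger except at one value of $\ell$. It also stays finite when the expansion vanishes or changes sign, where \eqref{eq:HW} gives no information.

This difference matters in DS/dS. For the planar radial congruence from a smooth horizon to the UV slice, \eqref{eq:HW} gives $s\leq\frac M2\ln(2H^2/K)$. That is weaker than \eqref{eq:main} except at $K=2H^2/e$. It diverges as $K\to0$ and does not apply for $K<0$, so it yields neither \eqref{eq:pi4} nor \eqref{eq:log}.

In $D=4$, the affine length of a radial ray is the same integral that computes $S_{GH}$. Let $s_\pm$ be the distances from the UV slice to any two slices on opposite sides with $K\geq-\Lambda^2$. Theorem 2 gives
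\begin{equation}
\begin{split}
\sinh^2\frac{s_+}M+\sinh^2\frac{s_-}M&\leq\frac{2G}{\pi}(H^2+\Lambda^2)\,S_{GH}\\
&=\frac{1+\Lambda^2/H^2}{R_S}.
\end{split}
\label{eq:entropy}
\end{equation}
For sub-Planckian $H$ and $\Lambda$, the accessible distance therefore grows at most as $\frac M2\ln S_{GH}$.

Finally we return to the weighted length.

\begin{theorem}
Let $D=4$.

(i) If $K\geq0$ everywhere, then $\delta s<0.443/\sqrt G$.

(ii) Suppose that only the scalars are present, that $0<V_{\min}\leq V\leq V_{\max}$ along the solution, and that $R_S\leq1$. Then, even if the ends are singular,
\begin{equation}
\sqrt G\,\delta s<1.02+0.15\ln\left(1+\frac{V_{\max}}{V_{\min}}\right).
\end{equation}

(iii) For every $R_0>1/2$ there are smooth single-field solutions with $R_S<R_0$ on which $s$ and $\delta s$ are arbitrarily large.
\end{theorem}

Part (i) covers all smooth scalar solutions with non-negative vacuum energy at the horizons. The singular example of \cite{Geng} falls under part (ii), which proves the proposed extension for potentials lying between two positive constants. The constants in these two parts are not optimized. Part (iii) shows that the entropy criterion alone gives no matter-independent bound.

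{\bf Discussion and Future Remarks:}
DS/dS geometries show both features of the distance conjecture: a Planckian threshold, and an exponentially small scale beyond it. The threshold $\pi M/4$ and the rate $1/M$ are exact. They follow from Einstein's equations and the null energy condition, and do not rely on the duality.

Replacing $dS_d$ by a round sphere leaves the equations unchanged. Hence a compact $O(D)$-symmetric Coleman-De Luccia instanton \cite{CdL} with $V\geq0$ at both poles traces a path of length at most $\pi M/2$. In four dimensions this is $\pi/\sqrt2$ in reduced Planck units. The statement includes multi-field and oscillating instantons. It constrains the range that the instanton covers, which can be shorter than the distance between the vacua.

Our results are classical and assume the two-derivative action \eqref{eq:action}. The small scale in \eqref{eq:exp} is the Hubble scale of the dual theory, and we have not derived a tower of states in a UV completion. It would be interesting to know whether the agreement with the rate of \cite{Sharp} has a microscopic explanation, and whether \eqref{eq:ray} has a semiclassical version like the one proposed for \eqref{eq:HW} in \cite{HW}.

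\appendix
\section{Review of Previous Work}

{\bf Entropies:} In $D=4$ the entropies of \cite{GGK,Geng} are
\begin{equation}
S_{L/R}=\frac{\pi}{2GH^2},\qquad S_{GH}=\frac{\pi(\ell_++\ell_-)}{2G},
\label{eq:S}
\end{equation}
where $\ell_\pm=|\int_0^{r_\pm}a\,dr|$. Thus $1/R_S=H^2(\ell_++\ell_-)$.

{\bf Conventions and Equations:} Define $n=-a''/a-K$. For a null vector $k^a$ with $k^r=1$, the metric \eqref{eq:metric} has $R_{ab}k^ak^b=(D-2)n$. Einstein's equations and the definition of $K$ give
\begin{equation}
n\geq\frac{|\phi'|^2}{M^2},\qquad K'=\frac{2a'}{a}\,n .
\label{eq:nec}
\end{equation}
If only the scalars are present, Einstein's equations are equivalent to
\begin{equation}
|\phi'|^2=M^2n,\qquad V=\frac{M^2}{2}\left[(D-1)K+n\right].
\label{eq:einstein}
\end{equation}

At any critical point of $a$, \eqref{eq:nec} implies $a''\leq-1/a<0$. So $r=0$ is the only critical point. We work on the side $r>0$, the other being identical. Set
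\begin{equation}
u=H^2a^2,\qquad v=K/H^2,\qquad \sigma=s/M .
\end{equation}
Then $u=v=1$ at $r=0$, while $u'<0$ and $v'\leq0$ for $r>0$. Moreover $1-uv=a'^2$, $n=H^2u\,dv/du$, and
\begin{equation}
\frac{u'v'}{1-uv}=4n\geq4\sigma'^2 .
\label{eq:key}
\end{equation}
For one scalar in $D=4$, the equality case of \eqref{eq:key} is Eq.~(6.6) of Espinosa, Fortin and Huertas \cite{EFH}, whose tunneling potential is proportional to $v$. They used it to construct solvable instantons. Here we maximize the length that it defines. In these variables
\begin{equation}
H^2\ell_\pm=\int_0^1\frac{du}{2\sqrt{1-uv}}\leq1,
\label{eq:ell}
\end{equation}
which recovers $R_S\geq1/2$ \cite{GGK}.

{\bf Reconstruction:} A potential can be read off from a prescribed geometry, as in \cite{DH,EFH}. Let $v(u)$ be smooth on $[0,1]$, with $v(1)=1$ and $dv/du>0$. Solve $a''=-H^2a\,(v+u\,dv/du)$ with $a(0)=1/H$ and $a'(0)=0$. This equation is regular and has the first integral $a'^2=1-uv$. Thus $a$ vanishes at finite $r_\pm$ with $|a'|=1$, and it is odd about these points.

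Define one monotonic field $\phi(r)$ and its potential by \eqref{eq:einstein}. The scalar equation follows from the Bianchi identity, since $\phi'\neq0$ in the interior. The derivative $|d\phi/du|=\frac M2\sqrt{(dv/du)/(1-uv)}$ is smooth and non-zero near $u=0$. Both horizons are therefore smooth, and so is $V(\phi)$.

\section{Deriving the Bound in General $D$}

{\bf Coordinates:} We use coordinates adapted to the geodesics through $(u,v)=(1,1)$. For real $E$ let $k=\sqrt{1-E^2}$ and
\begin{equation}
c=\cos k\tau,\quad f=\frac{\sin k\tau}{k},\quad j=\int_0^\tau t f(t)\,dt .
\end{equation}
These functions are real and analytic in $(\tau,E)$, also for $|E|\geq1$. They satisfy $\partial_Ec=E\tau f$, $\partial_Ef=Ej$ and $k^2j=f-\tau c$. Put
\begin{equation}
u=e^{E\tau}(c-Ef),\qquad v=e^{-E\tau}(c+Ef).
\label{eq:coords}
\end{equation}
Then $1-uv=f^2$, and the identities above give
\begin{equation}
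\begin{split}
du&=-e^{E\tau}(f\,d\tau+j\,dE),\\
dv&=-e^{-E\tau}(f\,d\tau-j\,dE).
\end{split}
\label{eq:diff}
\end{equation}
For $E>-1$, the first positive zero of $u$ is the $\tau_E$ of \eqref{eq:T}. There $f=1$, $c=E$ and $v=2Ee^{-E\tau_E}$. For $E\leq-1$, $u$ stays positive and tends to zero as $\tau\to\infty$, so we set $\tau_E=\infty$. In both cases $f$ and $j$ are positive for $0<\tau<\tau_E$.

We claim that \eqref{eq:coords} maps $\{0<\tau<\tau_E\}$ diffeomorphically onto $\Omega=\{0<u<1,\ v<1\}$. The Jacobian is non-zero by \eqref{eq:diff}, so it is enough to show that the map is bijective.

Fix $u_0\in(0,1)$. For each $E$, $u$ decreases strictly from $1$ to $0$, so exactly one $\tau$ gives $u=u_0$. Along this level curve,
\begin{equation}
\frac{d\tau}{dE}=-\frac jf,\qquad\frac{dv}{dE}=2e^{-E\tau}j>0 .
\label{eq:level}
\end{equation}
For $E>1$ we have $v>0$, hence $f\leq1$ and
\begin{equation}
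0<1-v=\int_0^\tau e^{-Et}f\,dt\leq\frac1E .
\label{eq:limit}
\end{equation}
For $E<-1$, $f$ increases with $\tau$, so
\begin{equation}
1-u_0=\int_0^\tau e^{Et}f\,dt\leq \frac{f(\tau)}{|E|}.
\end{equation}
It follows that $v=(1-f^2)/u_0\to-\infty$ as $E\to-\infty$. Thus $v$ takes each value in $(-\infty,1)$ exactly once on the level curve, which proves the claim.

Equations \eqref{eq:level} and \eqref{eq:limit} also hold on the curve $u=0$, $E>-1$. On it, $\tau_E\to\infty$ and $v\to-\infty$ as $E\to-1$. So \eqref{eq:T} defines a decreasing function on all of $v<1$, with
\begin{equation}
\frac{dT}{dv}=-\frac12e^{E\tau_E}.
\label{eq:slope}
\end{equation}
The Jacobian is still non-zero on this curve. Hence $\tau(u,v)\to T(v)$ as $u\to0$.

{\bf The Inequality:} Eliminating $dE$ from \eqref{eq:diff} gives
\begin{equation}
2f\,d\tau=-e^{-E\tau}du-e^{E\tau}dv .
\label{eq:dtau}
\end{equation}
At fixed $v$, $\tau$ therefore increases as $u$ decreases, and so $\tau(u,v)<T(v)$ in $\Omega$.

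Now take any solution. On the initial interval $0\leq r\leq r_0$ where $v=1$, which may be a single point, $\sigma=0$ by \eqref{eq:key}. For $r>r_0$ the solution lies in $\Omega$. There \eqref{eq:dtau}, the arithmetic-geometric mean inequality and \eqref{eq:key} give
\begin{equation}
\tau'=\frac{e^{-E\tau}|u'|+e^{E\tau}|v'|}{2f}\geq\sqrt{\frac{u'v'}{1-uv}}\geq2\sigma' .
\end{equation}
Integrate from $r_1>r_0$ to $r$, use $\tau(r_1)>0$, and let $r_1\to r_0$. The result is $2\sigma(r)\leq\tau(r)\leq T(v(r))$, which is \eqref{eq:main}. It extends to a smooth horizon by continuity.

{\bf Properties of $T$:} The value $E=0$ gives $T(0)=\pi/2$. Negative $v$ corresponds to $E=-b$ with $0<b<1$. There
\begin{equation}
\tau_E>\frac{\pi}{2\sqrt{1-b^2}}>\frac1{\sqrt{1-b}}\geq-\frac{\ln(1-b)}{b},
\end{equation}
where the last step uses $\ln x\leq(x-1)/\sqrt x$ for $x\geq1$. Hence
\begin{equation}
e^{-b\tau_E}+b<1 .
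\label{eq:b}
\end{equation}
By \eqref{eq:slope}, the left side equals $(2+|v|)\,dT/d|v|$. Integration gives $T\leq\frac\pi2+\ln(1+|v|/2)$, which is \eqref{eq:log}. Also $T-\ln(|v|/2)=(1-b)\tau_E-\ln b$, and this tends to zero as $b\to1$.

For $v>0$, the derivative of $\ln(2/v)-T$ with respect to $\ln v$ is $E-1$. This difference thus has its only minimum at $E=1$, $v=2/e$, where it vanishes. This is the comparison with \eqref{eq:HW} made in the text.

{\bf Saturation:} Hold $E>-1$ fixed in \eqref{eq:coords} and set
\begin{equation}
\phi=\frac M2\tau,\quad a=\frac{\sqrt u}{H},\quad\frac{d\tau}{dr}=2H\sqrt u\,e^{-E\tau}.
\end{equation}
Then $a'=-f$, $K=H^2v$ and $n=H^2ue^{-2E\tau}=\phi'^2/M^2$. So \eqref{eq:einstein} holds with
\begin{equation}
V=\frac{M^2H^2}{2}e^{-E\tau}\left[D\cos k\tau+(D-2)E\,\frac{\sin k\tau}{k}\right].
\end{equation}
The solution is analytic at $\tau=0$. Near $u=0$, $v(u)$ is smooth with positive slope, so $\tau=\tau_E$ is a smooth horizon. It lies at distance $M\tau_E/2$, which saturates \eqref{eq:main}.

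For $|E|<1$ the same formulas hold down to a second smooth horizon at $\tau=-\tau_{-E}$, because \eqref{eq:coords} is invariant under $(\tau,E)\to(-\tau,-E)$. For $E\geq1$, follow them a short way to negative $\tau$. Then continue $v(u)$ to $u=0$ as any smooth positive function with positive slope, and reconstruct $V$.

At $E=0$ the potential is $\frac D2M^2H^2\cos(2\phi/M)$, and both sides saturate \eqref{eq:pi4}. In $D=5$ this particular solution is one of Sasakura's thick domain walls \cite{Sasakura}.

To check $R_S<1$ in $D=4$, it suffices that $H^2\ell_\pm>1/2$. On a side where $v>0$ this follows from \eqref{eq:ell}. On a side with parameter $-b<0$, \eqref{eq:ell} gives $H^2\ell_\pm=(1-e^{-b\tau_{-b}})/(2b)$, which exceeds $1/2$ by \eqref{eq:b}. This completes the proof of Theorem 1.

\section{Deriving the Bound on a Light Ray}

{\bf The Inequality:} Let $\lambda\in[0,\ell]$ be the affine parameter, with derivatives denoted by dots. Put $y=\theta/(D-2)$ and $y_1=y(0)$, and let $M\sigma(\lambda)$ be the length travelled in moduli space. The Raychaudhuri equation gives, as in \cite{HW},
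\begin{equation}
\dot y\leq-y^2-\dot\sigma^2 .
\end{equation}
Define
\begin{equation}
p=1+y_1\lambda,\quad q=1-y\lambda,\quad Z=y_1-yp,
\end{equation}
so that $X\equiv pq=1+\lambda Z$ and $Z(0)=0$. As long as $p\geq0$,
\begin{equation}
\dot Z+yZ\geq p\,\dot\sigma^2,
\label{eq:Z}
\end{equation}
and hence $Z\geq0$. At a first zero of $p$ we would have $Z=y_1<0$, a contradiction. So $p>0$, $X\geq1$ and $q>0$ on the whole segment. Using \eqref{eq:Z} again,
\begin{equation}
\dot X\geq qZ+\lambda p\,\dot\sigma^2\geq2\dot\sigma\sqrt{X(X-1)} .
\end{equation}
By \eqref{eq:Z}, $Z$ vanishes only on an initial interval, where $\sigma=0$. Beyond that interval, $\frac{d}{d\lambda}\arccosh\sqrt X\geq\dot\sigma$. Integration gives $\cosh^2\sigma\leq X$, which is \eqref{eq:ray}.

{\bf Saturation:} Let $p_*$ and $q_*$ be the two factors in \eqref{eq:ray}. Set $\gamma=\sqrt{1-1/(p_*q_*)}$, $t=\lambda/\ell$ and
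\begin{equation}
Q=\frac\ell\gamma\left[\frac{(1-t)^2}{p_*}+2t(1-t)+\frac{t^2}{q_*}\right].
\end{equation}
This function is positive on $[0,\ell]$ and obeys $\dot Q^2-2Q\ddot Q=4$. The plane wave $-2\,d\lambda\,dw+Q\,d\vec x^{\,2}$ then has $R_{\lambda\lambda}=(D-2)/Q^2$. It solves the field equations with $V=0$ and $\dot\phi=M/Q$. Its expansion, given by $y=\dot Q/(2Q)$, takes the prescribed end values. With $z=t/(1-t)$,
\begin{equation}
\sigma=\int_0^\infty\frac{\gamma\,dz}{1/p_*+2z+z^2/q_*}=\arctanh\gamma .
\end{equation}
Thus $\cosh^2\sigma=p_*q_*$, which completes the proof of Theorem 2.

{\bf Radial Rays:} Write $ds^2_{dS_d}=-dt^2+e^{-2t}d\vec x^{\,2}$, and take the rays at fixed $\vec x$ that move toward the UV slice. They have $dt=|dr|/a$ and $d\lambda=a|dr|$. Their transverse scale factor is $ae^{-t}$, so
\begin{equation}
y=\frac{|a'|-1}{a^2}=-\frac{K}{1+|a'|}.
\label{eq:y}
\end{equation}
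This equals $-H^2$ on the UV slice and tends to $-K/2$ at a smooth horizon.

\section{Deriving the Bounds in $D=4$}

{\bf Entropy Bound:} Start a radial ray on a slice with $K\geq-\Lambda^2$. Negative $K$ means $|a'|>1$, so \eqref{eq:y} gives $y_1\leq\Lambda^2/2$. The affine length to the UV slice is at most $\ell_\pm$. Theorem 2 and \eqref{eq:ell} give
\begin{equation}
\begin{split}
\cosh^2\frac{s_\pm}{M}&\leq\left(1+\tfrac12\Lambda^2\ell_\pm\right)\left(1+H^2\ell_\pm\right)\\
&\leq1+(H^2+\Lambda^2)\,\ell_\pm .
\end{split}
\end{equation}
Adding the two sides and using \eqref{eq:S} proves \eqref{eq:entropy}.

{\bf Weighted Length:} The triangle inequality in \eqref{eq:weighted} gives
\begin{equation}
\sqrt{8\pi G}\,\delta s\leq\tfrac23\sqrt\beta+\sqrt{2\alpha}\,I,\quad I=\int u^{3/4}d\sigma .
\label{eq:I}
\end{equation}

For part (i) of Theorem 3 we have $0\leq v\leq1$. Combine \eqref{eq:key} with $(1-uv)^2\geq(1-u^2)(1-v^2)$ and the Cauchy-Schwarz inequality:
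\begin{equation}
\begin{split}
I^2&\leq\frac14\int_0^1\frac{u^{3/2}du}{\sqrt{1-u^2}}\int_0^1\frac{dv}{\sqrt{1-v^2}}\\
&=\frac{\pi^{3/2}\,\Gamma(5/4)}{16\,\Gamma(7/4)}<(0.586)^2 .
\end{split}
\end{equation}
Then \eqref{eq:I} gives $\sqrt G\,\delta s<0.443$ for $(\alpha,\beta)=(\frac12,6)$, and $\sqrt G\,\delta s<0.396$ for $(1,3)$.

For part (ii), let $\nu=8\pi GV/(3H^2)$ and $\eta=V_{\max}/V_{\min}$. Equation \eqref{eq:einstein} reads $d(u^3v)/du=3u^2\nu$, so on each side
\begin{equation}
\nu_{\min}(1-u^3)\leq1-u^3v\leq\nu_{\max}(1-u^3).
\end{equation}
If $\nu_{\min}>1$, the first inequality implies $u^2(1-uv)\geq(\nu_{\min}-1)(1-u^2)$. Inserting this in \eqref{eq:ell} gives $R_S\geq\sqrt{\nu_{\min}-1}$. The criterion $R_S\leq1$ therefore forces $\nu_{\min}\leq2$. The second inequality now gives $v\geq-2\eta/u^3$, and by \eqref{eq:pi4} and \eqref{eq:log}
\begin{equation}
\sigma\leq\frac\pi4+\frac12\ln(1+\eta)-\frac32\ln u .
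\end{equation}
Integrating by parts,
\begin{equation}
I=\int_0^1\sigma\,d(u^{3/4})\leq\frac\pi4+2+\frac12\ln(1+\eta).
\end{equation}
With \eqref{eq:I}, this gives the stated bound for both choices of $(\alpha,\beta)$.

For part (iii), fix $0<\epsilon<1$. Choose a smooth $\chi(u)$ that vanishes for $u\geq\epsilon$ and has negative slope for $u<\epsilon$. For $N>0$, apply the reconstruction to
\begin{equation}
v(u)=2-\epsilon(1-u)-e^{N\chi(u)} .
\end{equation}
For $u\geq\epsilon$ we have $1-uv=(1-u)(1+\epsilon u)$. Hence \eqref{eq:ell} gives
\begin{equation}
R_S\leq\frac12\sqrt{\frac{1+\epsilon}{1-\epsilon}}
\end{equation}
for every $N$, and this is below $R_0$ for small $\epsilon$. On the other hand, $1-uv\leq2e^{N\chi}$, and \eqref{eq:key} holds with equality. Therefore
\begin{equation}
\left(\frac{d\sigma}{du}\right)^2\geq\frac N8\left|\frac{d\chi}{du}\right| .
\end{equation}
The range $\epsilon/3\leq u\leq2\epsilon/3$ alone contributes at least a fixed positive multiple of $\sqrt N$ to both $s$ and $\delta s$. Taking $N\to\infty$ completes the proof of Theorem 3.

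\end{document}
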